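\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nz}[1]{\left\|#1\right\|_{\mathbb{R}/\mathbb{Z}}}

\begin{document}

\title{Topological mixing for substitutions on any number of letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a primitive aperiodic substitution whose matrix has no eigenvalue on the unit circle. I prove that its subshift is topologically mixing if and only if it is weakly mixing. Kenyon, Sadun and Solomyak proved this for two letters. When the Perron eigenvalue has another Galois conjugate outside the unit circle, the equivalence also holds for the tiling flow with any tile lengths. In that case a correlation function with continuous spectrum exceeds a given threshold on only $R^{o(1)}$ unit intervals up to time $R$. The proofs combine a quantitative Veech criterion with an Erd\H{o}s--Kahane argument in which spectral parameters, rather than deformations, are excluded.
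\end{abstract}
\maketitle

\tableofcontents

\begin{center}
\begin{tabular}{|p{1.1in}|p{4.2in}|p{.6in}|}
\hline
\multicolumn{3}{|c|}{Index of Notation}\\
\hline
Symbol & Meaning & Section\\
\hline
$\zeta,M,\theta,h$ & Substitution, matrix, Perron eigenvalue, left eigenvector & \S\ref{subsec:subs}\\
$\ell,\Omega,\varphi_t,\mu$ & Tile lengths, tiling space, flow, invariant measure & \S\ref{subsec:subs}\\
$\Gamma,\cW,\tau_j(w)$ & Return group, generating words, level-$j$ return times & \S\ref{subsec:return}\\
$\cN(\lambda,I)$ & Number of levels in $I$ which are active for $\lambda$ & \S\ref{sec:veech}\\
$\rho$ & Loss in a twisted integral at an active level & \S\ref{sec:veech}\\
$\cJ_n$ & Grid of intervals of length $\theta^{-n}$ & \S\ref{sec:veech}\\
$\beta$ & A second expanding conjugate of $\theta$, in case (E) & \S\ref{subsec:results}\\
$\gamma,\chi$ & A second base and $\log|\gamma|/\log\theta$, in case (P) & \S\ref{subsec:two}\\
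$\delta_i,v_i$ & Offsets of supertiles and their population vectors & \S\ref{sec:offsets}\\
\hline
\end{tabular}
\end{center}

\section{Introduction and statement of results}

A subshift is \textbf{topologically mixing} if any two of its words can be found at every sufficiently large distance from each other. For a flow $\varphi_t$ the requirement is that $V\cap\varphi_{-t}U\neq\varnothing$ whenever $U,V$ are nonempty open sets and $|t|$ is large enough. If there is a weakly mixing invariant measure of full support, this holds outside a set of times of density zero. The difficulty lies in the remaining times. For substitutions they cannot be removed by proving decay of correlations, because substitution systems are never strongly mixing \cite{DK}.

Dekking and Keane \cite{DK} showed that a substitution can nevertheless be topologically mixing. Kenyon, Sadun and Solomyak \cite{KSS} then proved that, on two letters, topological mixing is equivalent to weak mixing unless the second eigenvalue of the substitution matrix has modulus one. Their argument depends on the size of the alphabet. The population vectors of the words of a given length form a discrete path, and in $\Z^2$ such a path fills a segment. With three or more letters the path has room to go around a target. As far as I know, the problem for larger alphabets has remained open since their work. See \cite{MRST} for related results on random substitutions.

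The method used here comes from the study of quantitative weak mixing. Trevi\~no's work on random substitution tilings \cite{Tr}, which extends that of Bufetov and Solomyak \cite{BS14,BS21}, has two steps. The first is a \textbf{quantitative Veech criterion}: a twisted ergodic integral with spectral parameter $\lambda$ loses a fixed factor at each level at which $\lambda$ pairs with some return vector to give a number far from the integers. The second is an \textbf{Erd\H{o}s--Kahane argument}: when such levels are rare, the nearest lattice points are almost determined by their predecessors. If the action on return vectors has an expanding direction besides the obvious ones, this confines the shapes of the tiles to a small set, which is discarded.

For a given subshift there is no shape parameter to discard. The estimates available for a fixed system of the kind considered here are logarithmic \cite{BS14,BMS}. I run the second step on the spectral parameter itself, and measure the excluded set with the spectral measure. That measure is controlled by the first step. The rigidity needed for the second step comes from the Subspace Theorem.

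Topological mixing then follows by counting in two ways. A single large time $t$ with $V\cap\varphi_{-t}U=\varnothing$ produces a positive power of $t$ many times at which a certain correlation is large. The estimates on the spectral measure do not allow this set of times.

\subsection{Statement of results}
\label{subsec:results}
Throughout, $\zeta$ is a primitive aperiodic substitution on a finite alphabet, $M$ is its matrix and $\theta$ is the Perron eigenvalue of $M$. A vector $\ell$ of positive tile lengths defines a tiling flow $(\Omega,\varphi_t)$. The subshift and the flow are uniquely ergodic, and weak mixing refers to the invariant probability measure.

\begin{theorem}
\label{thm:main}
Suppose that $M$ has no eigenvalue of modulus one. Then the subshift of $\zeta$ is topologically mixing if and only if it is weakly mixing.
\end{theorem}

The matrix may be singular, and its characteristic polynomial may be reducible. More can be said under the following condition, which places no restriction on the remaining eigenvalues:
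\begin{equation}
\tag{E}
\theta\text{ has a Galois conjugate }\beta\neq\theta\text{ with }|\beta|>1 .
\end{equation}

\begin{theorem}
\label{thm:flows}
Assume (E). Then the subshift is topologically mixing if and only if it is weakly mixing. The same is true of the tiling flow, for every choice of tile lengths.
\end{theorem}

\begin{corollary}
\label{cor:main}
Under (E), the self-similar tiling flow is topologically mixing. If the characteristic polynomial of $M$ is irreducible and has no root of modulus one, then for every $\ell$ the tiling flow is topologically mixing if and only if it is weakly mixing.
\end{corollary}

Theorem \ref{thm:flows} rests on the following quantitative form of weak mixing.

\begin{theorem}
\label{thm:few}
Assume (E) and let $\ell$ be arbitrary. Let $f\in L^2(\Omega)$ have a continuous spectral measure, and let $\delta,\varepsilon>0$. There is an $R_0$ such that, for all $R\geq R_0$ and all $g$ with $\|g\|_2\leq1$, every $1$-separated subset of
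$$\{t\in[-R,R]:|\langle f\circ\varphi_t,g\rangle|\geq\delta\}$$
has at most $R^\varepsilon$ elements.
\end{theorem}

\begin{remark}
A few comments on these statements.
\begin{enumerate}
\item The hypothesis of Theorem \ref{thm:main} cannot be dropped. There are weakly mixing substitutions on two letters, with second eigenvalue $1$, which are not topologically mixing; see \cite{DK,KSS}.
\item Weak mixing can be tested arithmetically (Theorem \ref{thm:eigen}). For example, let $\zeta:a\mapsto b\mapsto c\mapsto aab$. All roots of its characteristic polynomial $x^3-x-2$ lie outside the unit circle. Hence $\lambda|\zeta^j(a)|\to0$ modulo $1$ only if these numbers are eventually integers. Any three consecutive lengths $|\zeta^j(a)|$ have greatest common divisor $1$, so the subshift is weakly mixing, and therefore topologically mixing.
\item Where they apply, the log-H\"older estimates of \cite{BS14,BMS} bound the number of times in Theorem \ref{thm:few} by $R/(\log R)^{a}$. The H\"older estimates for almost every $\ell$ in \cite{BS14,Tr} give $R^{1-a}$. Theorem \ref{thm:few} does not assert H\"older continuity.
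\item Theorem \ref{thm:main} settles the problem for subshifts. For flows with no eigenvalue of $M$ on the unit circle, one case is not settled here: that in which $\theta$ is a Pisot number and $M$ has a further expanding eigenvalue. Salem numbers $\theta$ are outside the scope of all the statements; see \cite{MS} for their spectral theory.
\item The proofs are ineffective, because the Subspace Theorem is.
\end{enumerate}
\end{remark}

Section \ref{sec:background} collects the results which are quoted. In \S\ref{sec:veech} the Veech criterion is put in a form which can be summed over many spectral parameters. The arithmetic is done in \S\ref{sec:digits}, and the exclusion of spectral parameters in \S\ref{sec:EK}. Theorem \ref{thm:few} is proved in \S\ref{sec:few}. In \S\ref{sec:offsets} a time which is not a return time is turned into many large correlations, and the proofs are completed in \S\ref{sec:proofs}.

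\section{Background: substitutions and sums of $S$-units}
\label{sec:background}

Write $e(x)=e^{2\pi\imath x}$. The letters $c,C$ denote positive constants which may change from line to line. Integers greater than one count as Pisot numbers.

\subsection{Substitutions and tiling spaces}
\label{subsec:subs}
Let $m$ be the number of letters. A word is \textbf{legal} if it occurs in some $\zeta^n(a)$. The \textbf{population vector} $[w]\in\Z^m$ is the column vector counting the letters of $w$, so that $[\zeta(w)]=M[w]$. Fix a positive row vector $h\in\Z[\theta]^m$ with $hM=\theta h$. By the Perron--Frobenius theorem there are $c_\ell>0$ and $\theta_*\in(1,\theta)$ with
\begin{equation}
\label{eqn:PF}
\ell M^n=c_\ell\theta^nh+O(\theta_*^n).
\end{equation}

The space $\Omega$ consists of the tilings of $\R$ by labeled half-open intervals, of length $\ell_a$ for the label $a$, all of whose words are legal. The flow is $\varphi_t\T=\T-t$ and its invariant probability measure is $\mu$. It is \textbf{self-similar} if $\ell$ is proportional to $h$. The spectral measure of $f$ is defined by $\langle f\circ\varphi_t,f\rangle=\int e(\lambda t)\,d\sigma_f(\lambda)$.

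By recognizability \cite{Mo}, every tiling has a unique nested sequence of decompositions into \textbf{level-$n$ supertiles}. A level-$n$ supertile of type $a$ spells $\zeta^n(a)$, and the types of consecutive supertiles form legal words. Supertiles of each type have length comparable to $\theta^n$ and frequency comparable to $\theta^{-n}$. The following standard decomposition will be used several times.
\begin{itemize}
\item[(D)] For fixed $n_0$, an interval of length $O(\theta^n)$ is a union of $O(1)$ supertiles of each level in $[n_0,n]$ and at most two intervals of bounded length.
\end{itemize}

A \textbf{level-$n$ function} is a bounded measurable function of the type and position of the level-$n$ supertile containing the origin. These functions, over all $n$, are dense in $L^2(\mu)$. A \textbf{basic set} is obtained by prescribing the type of this supertile and an interval of positive length for its position. Every nonempty open set contains a basic set, by primitivity.

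\subsection{Return words}
\label{subsec:return}
A nonempty word $w$ is a \textbf{return word} if $w$ followed by its own first letter is legal. Its level-$j$ return time is $\tau_j(w)=\ell M^j[w]$.

\begin{theorem}[\cite{Host,FMN,CS}]
\label{thm:eigen}
The eigenfunctions of the subshift and of the flow can be chosen continuous. A real number $\lambda$ is an eigenvalue of the flow if and only if $\nz{\lambda\tau_j(w)}\to0$ for every return word $w$. For $\ell=(1,\dots,1)$ the same condition characterizes the eigenvalues $e(\lambda)$ of the subshift.
\end{theorem}

Let $\Gamma\subset\Z^m$ be the group generated by the population vectors of return words. Then $M\Gamma\subset\Gamma$. Fix a finite set $\cW$ of return words whose vectors generate $\Gamma$.

Replacing $\zeta$ by a power changes neither the systems nor the hypotheses of the theorems. Let $\theta_0$ be the Perron eigenvalue of the original substitution. After such a replacement it can be assumed that:
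\begin{enumerate}
\item[(a)] every $\zeta(a)$ contains every $w\in\cW$ followed by its first letter;
\item[(b)] every eigenvalue of $M$ which has modulus greater than one and is multiplicatively dependent with $\theta$ is a positive integer power of $\theta_0$.
\end{enumerate}
Property (a) plays the role of the postal condition of \cite{Tr}.

\subsection{Sums of $S$-units}
Let $\mathbb{K}$ be a number field. Normalize its absolute values so that the product formula holds, with $|x|_v=|\iota x|$ for a real embedding $\iota$ and $|x|_v=|\iota x|^2$ for a complex one. Let $S$ be a finite set of places containing the archimedean ones, and put $N_S(x)=\prod_{v\in S}|x|_v$. This is unchanged when $x$ is multiplied by an $S$-unit. If $y\neq0$ is an algebraic integer whose conjugates have modulus at most $Y$, the product formula gives
\begin{equation}
\label{eqn:liouville}
1\leq N_S(y)\leq Y^{[\mathbb{K}:\Q]},\qquad \big|\log|y|_v\big|\leq[\mathbb{K}:\Q]\log Y\quad(v\in S).
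\end{equation}
The Subspace Theorem enters only through the following result.

\begin{theorem}[Evertse {\cite[Theorem 2]{Ev}}]
\label{thm:evertse}
For every $r\geq1$ and $\varepsilon>0$ there is a $c>0$ with the following property. Let $x_1,\dots,x_r\in\mathbb{K}$ be algebraic integers with no vanishing nonempty subsum, and let $X$ bound the moduli of all their conjugates. Then for every $v\in S$,
$$|x_1+\dots+x_r|_v\prod_{i=1}^rN_S(x_i)\geq cX^{-\varepsilon}\max_i|x_i|_v .$$
\end{theorem}

\section{Twisted integrals and a quantitative Veech criterion}
\label{sec:veech}

Fix $\varepsilon_0>0$, small enough for finitely many conditions which appear in \S\ref{sec:digits} and depend only on $\zeta$ and $\cW$.

\begin{definition}
A level $j\geq0$ is \textbf{active} for $\lambda\in\R$ if $\nz{\lambda\tau_j(w)}\geq\varepsilon_0$ for some $w\in\cW$. The number of active levels in an interval $I$ is denoted by $\cN(\lambda,I)$.
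\end{definition}

In this section and in \S\ref{sec:EK}, $f$ is a level-$n_0$ function and $\sigma\leq\sigma_f$ is a measure of bounded support. Constants may depend on both. Let $\cJ_n$ be the partition of $\R$ into the intervals $\theta^{-n}[i,i+1)$, $i\in\Z$.

The first two steps of the next proof are the estimates of \cite{BS14,Tr} and Hof's inequality \cite{Hof}. They are started at level $n$ rather than at level $0$, so that Plancherel's theorem can be used to sum them.

\begin{proposition}[Quantitative Veech criterion]
\label{prop:veech}
There are $\rho\in(0,1)$ and $C>0$ such that the following holds for all $n\geq n_0$ and $K\geq0$. Let $Y\subset\R$ be a Borel set. Suppose that for each $J\in\cJ_n$ which meets $Y$ there are $\lambda_J\in J$ and an integer $n_J\geq n$ with
$$Y\cap J\subset[\lambda_J-\theta^{-n_J},\lambda_J+\theta^{-n_J}]\qquad\text{and}\qquad\cN(\lambda_J,[n,n_J))\geq K .$$
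Then $\sigma(Y)\leq C\rho^{2K}$.
\end{proposition}

\begin{proof}
For $j\geq n_0$, let $F_{j,a}$ list the values of $f$ along a level-$j$ supertile of type $a$ with left endpoint $0$, and let it vanish outside that supertile. Put
$$p_j(\lambda)=\max_a\frac{|\widehat F_{j,a}(\lambda)|}{\theta^jh_a},\qquad q_n(\lambda)=\theta^{-n}\Big(1+\sum_{j=n_0}^n\theta^jp_j(\lambda)\Big).$$
The transform $\widehat F_{j+1,a}$ is the sum of the $\widehat F_{j,b}$ over the letters $b$ of $\zeta(a)$, each multiplied by a phase. The corresponding numbers $h_b$ add up to $\theta h_a$, so $p_{j+1}\leq p_j$. By (a), for each $w\in\cW$ two of these terms differ exactly by the factor $e(-\lambda\tau_j(w))$. Since $|1+e(x)|\leq2\cos\pi\varepsilon_0$ when $\nz{x}\geq\varepsilon_0$, there is a $\rho\in(\theta^{-1},1)$ with $p_{j+1}(\lambda)\leq\rho\,p_j(\lambda)$ at every active level. If $\cN(\lambda,[n,n'))\geq K$, it follows that
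\begin{equation}
\label{eqn:loss}
q_{n'}(\lambda)\leq\theta^{-K}q_n(\lambda)+\sum_{j=n+1}^{n'}\theta^{j-n'}\rho^{K-(n'-j)}p_n(\lambda)\leq C\rho^Kq_n(\lambda).
\end{equation}

Next let $R=\theta^{n'}/2$. By the spectral theorem and (D),
$$\int\frac{\sin^2\pi R(\xi-\lambda)}{\pi^2(\xi-\lambda)^2}\,d\sigma_f(\xi)=\Big\|\int_0^Re(-\lambda t)f\circ\varphi_t\,dt\Big\|_2^2\leq CR^2q_{n'}(\lambda)^2 .$$
The integrand on the left is at least $(2R/\pi)^2$ when $|\xi-\lambda|\leq\theta^{-n'}$. With \eqref{eqn:loss}, this gives $\sigma(Y\cap J)\leq C\rho^{2K}\sup_Jq_n^2$.

It remains to sum over the $O(\theta^n)$ intervals $J$ which meet the support of $\sigma$. For $G=\widehat F_{j,a}$, Plancherel's theorem gives $\|G\|_2^2\leq C\theta^j$ and $\|G'\|_2^2\leq C\theta^{3j}$. Hence for $j\leq n$,
$$\sum_J\sup_J|G|^2\leq\theta^n\|G\|_2^2+2\|G\|_2\|G'\|_2\leq C\theta^{n+j}.$$
By Minkowski's inequality,
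$$\Big(\sum_J\sup_Jq_n^2\Big)^{1/2}\leq C\theta^{-n}\Big(\theta^{n/2}+\sum_{j=n_0}^n\theta^{(n+j)/2}\Big)\leq C. \qedhere$$
\end{proof}

Call $Y$ \textbf{$(n,n')$-thin} if it meets each $J\in\cJ_n$ in a set of diameter at most $\theta^{-n'}$. For such a set the proposition gives
\begin{equation}
\label{eqn:thin}
\sigma\{\lambda\in Y:\cN(\lambda,[n,n'))\geq K\}\leq C\rho^{2K}.
\end{equation}

\section{Sparse expansions}
\label{sec:digits}

The aim of this section is to show that two nearby spectral parameters cannot both have few active levels. The first lemma is the usual Erd\H{o}s--Kahane coding.

\begin{lemma}
\label{lem:digits}
Let $P=\sum_{i=0}^\nu a_ix^i$ be the minimal polynomial of a nonzero algebraic integer, and let $|P|=\sum|a_i|$. Let $z_j=\sum_{P(\alpha)=0}z(\alpha)\alpha^j$ be a real sequence, let $m_j$ be an integer nearest to $z_j$, and define the \textbf{digits} $d_j=\sum_ia_im_{j+i}$. Then $|d_j|\leq|P|$, and $d_j=0$ if $\nz{z_{j+i}}<1/|P|$ for $0\leq i\leq\nu$. If $|z_j|<1/2$ for $j_0\leq j<j_0+\nu$, then
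$$P'(\alpha)z(\alpha)=\sum_{j\geq j_0}d_j\alpha^{-j-1}$$
for every root $\alpha$ with $|\alpha|>1$.
\end{lemma}

\begin{proof}
The first two claims hold because $d_j=\sum_ia_i(m_{j+i}-z_{j+i})$ is an integer. Write $P(x)/(x-\alpha)=\sum_ib_ix^i$ and $k_j=\sum_ib_im_{j+i}$. Then $k_{j_0}=0$, $k_{j+1}-\alpha k_j=d_j$, and $k_j=P'(\alpha)z(\alpha)\alpha^j+O(1)$. Divide by $\alpha^j$ and let $j\to\infty$.
\end{proof}

\subsection{An expanding conjugate}
Liouville's inequality gives the next statement for some small $A$, as in \cite{BS14}. It is essential in \S\ref{sec:EK} that $A$ can be taken large. The Subspace Theorem is applied as in the treatment of lacunary series by Corvaja and Zannier \cite{CZ}.

\begin{proposition}
\label{prop:one}
Assume (E). For every $A>0$ there is an $L_0$ such that, if $L\geq L_0$, $n\geq L^2$ and $\theta^{-n-1}<|\lambda-\lambda'|\leq\theta^{-n}$, then one of $\lambda,\lambda'$ has more than $A\log L$ active levels in $[n,n+L)$.
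\end{proposition}

\begin{proof}
Fix $w\in\cW$ and put $\omega=(\lambda-\lambda')c_\ell\theta^nh[w]$. This number lies in a fixed compact subset of $\R\setminus\{0\}$. By \eqref{eqn:PF},
$$(\lambda-\lambda')\tau_{n+j}(w)=\omega\theta^j+o(1)\qquad(0\leq j\leq L)$$
uniformly as $L\to\infty$. Let $P$ be the minimal polynomial of $\theta$, of degree $\nu$, and let $d_j$ be the digits of $z_j=\omega\theta^j$. Take $\varepsilon_0<1/(3|P|)$. If $d_j\neq0$ and $0\leq j<L-\nu$, then one of the levels $n+j,\dots,n+j+\nu$ is active for $\lambda$ or $\lambda'$.

Fix an integer $b$ with $|\beta|^{b-1}\geq\theta^{2\nu+1}$. It suffices to show that the number of nonzero digits with index in $[t,bt)$ tends to infinity with $t$, uniformly in $\omega$. One then sums over $t=1,b,b^2,\dots$.

Suppose instead that this number is at most $r$ for arbitrarily large $t$. By Lemma \ref{lem:digits}, with a fixed negative $j_0$,
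$$\sum_{j\geq j_0}d_j\theta^{-j-1}=P'(\theta)\omega,\qquad\sum_{j\geq j_0}d_j\beta^{-j-1}=0 .$$
Work in $\Q(\theta)$, with $S$ consisting of the archimedean places and those dividing $\theta$. Consider the algebraic integers
$$y=\sum_{j_0\leq j<t}d_j\theta^{t-1-j},\qquad x_0=\theta^{(b-1)t}y,\qquad x_j=d_j\theta^{bt-1-j}\quad(t\leq j<bt,\ d_j\neq0).$$
Any subsum of the $x$'s which contains $x_0$ equals $\theta^{bt}(P'(\theta)\omega+O(\theta^{-t}))$, so it is not zero. Vanishing subsums can therefore be deleted until none is left, without deleting $x_0$ or changing the total.

Let $v$ be the place of the embedding $\theta\mapsto\beta$. The second series shows that the total has $v$-absolute value $O(1)$. All conjugates of $y$ are $O(\theta^t)$. So the image of $y$ under this embedding has modulus at least $c\theta^{-(\nu-1)t}$, and $|x_0|_v\geq c\theta^{(\nu+2)t}$. Also $\prod N_S(x_i)\leq C\theta^{\nu t}$, and one can take $X=C\theta^{bt}$. Theorem \ref{thm:evertse} with $\varepsilon=1/b$ gives $C\theta^{\nu t}\geq c\theta^{(\nu+1)t}$, which fails for large $t$.
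\end{proof}

\subsection{Two independent bases}
\label{subsec:two}
The part of Theorem \ref{thm:main} which is not covered by (E) is the following case.
\begin{itemize}
\item[(P)] The number $\theta$ is Pisot, $M$ has no eigenvalue of modulus one, the subshift is weakly mixing, and $\ell=(1,\dots,1)$.
\end{itemize}
Assume (P) for the rest of this section. Each $(\tau_j(w))_{j\geq0}$ is a linear recurrence sequence of integers. A nonzero eigenvalue of $M$ is \textbf{visible} if it is a root of the minimal polynomial of this sequence for some $w\in\cW$. The number $\theta$ is visible, and conjugates of visible eigenvalues are visible.

\begin{lemma}
\label{lem:gamma}
There is a visible eigenvalue $\gamma$, with $1<|\gamma|<\theta$, which is multiplicatively independent of $\theta$ and has the largest modulus among its conjugates.
\end{lemma}

\begin{proof}
A nonzero algebraic integer has a conjugate of modulus at least one. So in each conjugacy class of visible eigenvalues the largest modulus exceeds one. If the lemma fails, then by (b) each class contains a positive power of the Pisot number $\theta_0$. For $w\in\cW$ and large $j$ one can then write
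$$\tau_j(w)=\sum_{b\geq1}\mathrm{Tr}_{\Q(\theta_0)/\Q}\big(p_{w,b}(j)\theta_0^{bj}\big),$$
a finite sum with $p_{w,b}\in\Q(\theta_0)[x]$. Let $D\geq1$ be an integer clearing the denominators of all these polynomials.

If $\theta_0$ is irrational, put $\lambda=D\theta_0$. Then $\lambda\tau_j(w)$ differs by $o(1)$ from the integer $\sum_b\mathrm{Tr}(\lambda p_{w,b}(j)\theta_0^{bj})$. If $\theta_0$ is an integer, put $\lambda=1/\theta_0$. Then $\theta_0^j$ divides $D\tau_j(w)$, so $\lambda\tau_j(w)\in\Z$ for large $j$. Since $\cW$ generates $\Gamma$, in both cases $e(\lambda)\neq1$ is an eigenvalue by Theorem \ref{thm:eigen}. This contradicts weak mixing.
\end{proof}

Put $\chi=\log|\gamma|/\log\theta\in(0,1)$. A difference of size $\theta^{-s}$ between two spectral parameters is detected twice: near level $s$ by $\theta$, and near level $s/\chi$ by $\gamma$. Part (ii) below is in the spirit of the theorem of Senge and Straus \cite{SS} that a large integer cannot have few nonzero digits in two independent bases.

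\begin{proposition}
\label{prop:two}
There are $C_0>0$ and $\kappa\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] Let $0\leq x<y$. If $\lambda,\lambda'$ have no active level in $[x,y)$ and $|\lambda-\lambda'|\leq\theta^{-\chi x-C_0}$, then $|\lambda-\lambda'|\leq\theta^{-\chi y+C_0}$.
\item[(ii)] Given $r\geq1$ and $\eta\in(0,1)$, let $s$ be large enough, let $\eta s\leq u\leq s/\eta$, and let $|\lambda-\lambda'|=\theta^{-s}$. Then the levels in $[s,s+u]\cup[s/\chi,(s+u)/\chi]$ which are active for $\lambda$ or $\lambda'$ cannot be covered by $r$ intervals of total length at most $\kappa\min\{s,u\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha\in\{\theta,\gamma\}$, and take a sequence $\tau_j(w)$ in which $\alpha$ is visible. Divide its minimal polynomial by that of $\alpha$, and apply the quotient to the sequence as a polynomial in the shift. The result is $\mathrm{Tr}(c_\alpha\alpha^j)$ for some nonzero $c_\alpha\in\Q(\alpha)$. Put $\omega=\lambda-\lambda'$ and apply Lemma \ref{lem:digits} to $z_j=\omega\,\mathrm{Tr}(c_\alpha\alpha^j)$. If $|\omega|=\theta^{-s}$ is small, this gives
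\begin{equation}
\label{eqn:twobases}
a\omega=\sum_{j\geq s-C}d_j\theta^{-j},\qquad a'\omega=\sum_{j\geq s/\chi-C}d'_j\gamma^{-j},
\end{equation}
where $a,a'$ are fixed nonzero algebraic numbers and the digits are bounded integers. For $\varepsilon_0$ small enough, $d_j$ and $d_j'$ vanish unless some level in $[j,j+C]$ is active for $\lambda$ or $\lambda'$.

In (i), the second series starts after $x$ if $C_0$ is large. Its digits vanish up to $y-C$, so $|\omega|\leq C|\gamma|^{-y}$. This proves (i).

For (ii), suppose that such a cover exists, and put $E=\kappa\min\{s,u\}$. Cut the two series at $s+u$ and $(s+u)/\chi$ respectively. The errors are $O(\theta^{-s-u})$. In each truncated series the nonzero digits lie in at most $r+2$ disjoint blocks of total length $E+O(r)$.

Choose nonzero algebraic integers $b,b'$ with $ba=b'a'$. Multiply the first series by $b$ and the second by $-b'$. Regard the sum over each block as a single term, and discard the terms which are zero. Each remaining term is a \textbf{$\theta$-term} $y\theta^{-j}$ or a \textbf{$\gamma$-term} $y\gamma^{-j}$. Here $j\geq s-C$ is the last index of the block, and $y$ is an algebraic integer whose conjugates are $O(\theta^{l})$, with $l$ the length of the block. The sum of all the terms is $O(\theta^{-s-u})$, while the sum of the $\theta$-terms has modulus at least $c\theta^{-s}$.

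Work in a fixed number field inside $\mathbb{C}$ containing all these numbers. Let $S$ consist of the archimedean places and those dividing $\theta\gamma$. After multiplication by a common power of the $S$-unit $\theta\gamma$, the terms become algebraic integers with conjugates at most $e^{C(s+u)}$. Apply Theorem \ref{thm:evertse} and \eqref{eqn:liouville}, with $\varepsilon$ small in terms of $\kappa$ and $\eta$. For large $s$, every collection of terms $x_i$ with no vanishing subsum satisfies
\begin{equation}
\label{eqn:nocancel}
\max_i|x_i|_v\leq e^{C_1E}\Big|\sum_ix_i\Big|_v\qquad(v\in S).
\end{equation}
The constant $C_1$ does not depend on $\kappa$, $r$ or $\eta$.

Partition the terms into minimal vanishing subsums and a remainder with no vanishing subsum. By \eqref{eqn:nocancel}, the terms of the remainder are $O(\theta^{-s-u/2})$ if $\kappa$ is small.

Suppose that a minimal vanishing subsum contains both a $\theta$-term $y\theta^{-j}$ and a $\gamma$-term $y'\gamma^{-j'}$. Apply \eqref{eqn:nocancel} to this subsum with one or the other of the two terms omitted, and apply \eqref{eqn:liouville} to $y$ and $y'$. This gives
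$$\big|j\log|\theta|_v-j'\log|\gamma|_v\big|\leq C_2E\qquad(v\in S),$$
again with $C_2$ independent of $\kappa,r,\eta$. The logarithmic embedding maps the $S$-units, modulo torsion, isomorphically onto a discrete group. So the vectors $(\log|\theta|_v)_v$ and $(\log|\gamma|_v)_v$ are linearly independent over $\R$. It follows that $j\leq C_3E\leq C_3\kappa s$, which is impossible for small $\kappa$.

Thus each minimal vanishing subsum has terms of only one kind. The sum of the $\theta$-terms is then $O(\theta^{-s-u/2})$, a contradiction.
\end{proof}

The last lemma of this section is a Liouville-type estimate, of the kind which underlies the log-H\"older bounds of \cite{BMS}.

\begin{lemma}
\label{lem:ratio}
There is an $R_*>1$ such that every $\lambda\notin\Z$ has an active level in $[s,R_*s]$ for all sufficiently large integers $s$.
\end{lemma}

\begin{proof}
The matrix $M$ acts on the right on $\mathrm{Hom}(\Gamma,\R)$. It preserves the lattice $\Gamma^*=\mathrm{Hom}(\Gamma,\Z)$ and has no eigenvalue of modulus one. Let $\pi$ be the projection onto the expanding subspace along the contracting one. Its entries are algebraic in a basis of $\Gamma^*$.

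Suppose that no level in $[s,R_*s]$ is active. Since $\cW$ generates $\Gamma$, at these levels $\lambda\ell M^j=k_j+e_j$ with $k_j\in\Gamma^*$ and $|e_j|\leq C\varepsilon_0$. For small $\varepsilon_0$ this forces $e_{j+1}=e_jM$. Hence $|\pi e_s|\leq Ce^{-c(R_*-1)s}$.

The coordinates of $\pi(\ell M^s)\wedge\pi k_s$ lie in a fixed number field, have bounded denominators, and have conjugates of size $O_\lambda(\theta^{2s})$. They have modulus $O(\theta^se^{-c(R_*-1)s})$. So they vanish if $R_*$ is a large constant and $s$ is large. Then $\pi k_s=\lambda_s\pi(\ell M^s)$ for a real $\lambda_s$ with $|\lambda_s-\lambda|\leq C\theta^{-s}$. The vector $\lambda_s\ell M^s-k_s$ lies in the contracting subspace, so $e(\lambda_s)$ is an eigenvalue by Theorem \ref{thm:eigen}. Weak mixing gives $\lambda_s\in\Z$, which is impossible for large $s$.
\end{proof}

\section{The Erd\H{o}s--Kahane method for the spectral measure}
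\label{sec:EK}

In this section $\sigma$ is as in \S\ref{sec:veech} and has no atoms. The results of \S\ref{sec:digits} say that sets of parameters with few active levels are thin. Proposition \ref{prop:veech} then bounds their measure.

\subsection{Case (E): almost every scale}

\begin{proposition}
\label{prop:EKone}
Assume (E). For every $K\geq1$,
$$\lim_{H\to\infty}\limsup_{N\to\infty}\frac1N\sum_{j=1}^N\sigma\{\lambda:\cN(\lambda,[j,j+H))<K\}=0 .$$
\end{proposition}

\begin{proof}
Cutting the window into $K$ parts reduces the claim to $K=1$. Put $K(L)=\lceil A\log L\rceil$, with $A$ so large that $\rho^{2K(L)}\leq L^{-6}$. Let $Y(n,L)$ be the set of $\lambda$ for which some $n_1\geq n$ satisfies
$$\cN(\lambda,[n,n_1))=K(L)\qquad\text{and}\qquad\cN(\lambda,[n_1,n_1+L))=0 .$$
I claim that for large $L$ and $n\geq L^2$,
\begin{equation}
\label{eqn:Y}
\sigma(Y(n,L))\leq CL^{-6}.
\end{equation}
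In each $J\in\cJ_n$ which meets $Y(n,L)$, choose a point $\lambda_J$ of this set with the least possible value $n_J$ of $n_1$. Suppose that $\lambda\in Y(n,L)\cap J$ and $|\lambda-\lambda_J|>\theta^{-n_J}$. Then $\theta^{-n'-1}<|\lambda-\lambda_J|\leq\theta^{-n'}$ for some $n'\in[n,n_J)$. Both points have at most $K(L)$ active levels in $[n',n'+L)$, contrary to Proposition \ref{prop:one}. So Proposition \ref{prop:veech} applies, and \eqref{eqn:Y} follows.

From now on $n$ is a large power of $2$. Put
$$G_n=\{\lambda:\cN(\lambda,[n,2n))\geq K(n)\},\qquad X_n=\bigcup_{n\leq n'<4n}Y(n',\lfloor\sqrt n\rfloor).$$
Then $\sigma(X_n)\leq Cn^{-2}$. A \textbf{gap} of $\lambda$ is a maximal interval of inactive levels, possibly infinite. The following observation will be used twice.
\begin{itemize}
\item[($*$)] Let $\lambda\in G_n$ have a gap which meets $[2n,4n)$ and has length at least $L$, where $L\leq\sqrt n$. Let $n'$ be the $K(L)$-th active level counted backwards from the gap. Then $n\leq n'<4n$ and $\lambda\in Y(n',L)$.
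\end{itemize}

First I show that $\sigma(\R\setminus G_n)\to0$. A point of $G_n\setminus G_{2n}$ has a gap of length at least $\sqrt n$ meeting $[2n,4n)$, so it lies in $X_n$ by ($*$). By the Borel--Cantelli lemma, almost every $\lambda$ lies either in all $G_n$ with $n$ large or in none of them. Consider the set of points which lie in no $G_n$ with $n\geq n_*$. For large $j$ each of them has at most $2K(2j)$ active levels in $[j,j+\lfloor\sqrt j\rfloor)$. By Proposition \ref{prop:one}, the distances between distinct points of this set are bounded below. The set is therefore countable, and so it is $\sigma$-null.

Now let $H$ be large and $\lambda\in G_n\setminus X_n$. If $j\in[2n,4n)$ and $\cN(\lambda,[j,j+H))=0$, then $j$ lies in a gap whose length is in $[L,2L)$, where $L$ is a power of $2$ with $H/2<L\leq\sqrt n$. For fixed $L$, different gaps give different levels $n'$ in ($*$). Therefore
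$$\frac1{2n}\sum_{j=2n}^{4n-1}\sigma\{\cN(\lambda,[j,j+H))=0\}\leq\sigma(\R\setminus G_n)+\sigma(X_n)+\frac1{2n}\sum_L\sum_{n'=n}^{4n-1}2L\,\sigma(Y(n',L)).$$
By \eqref{eqn:Y}, the right side is at most $CH^{-5}+o(1)$ as $n\to\infty$. Summing over the dyadic blocks finishes the proof.
\end{proof}

\subsection{Case (P): every long window}

\begin{proposition}
\label{prop:EKtwo}
Assume (P). For all $r>1$ and $K\geq1$,
$$\lim_{t\to\infty}\sigma\{\lambda:\cN(\lambda,[t,rt))<K\}=0 .$$
\end{proposition}

\begin{proof}
Let $m_K(r)$ be the upper limit of this measure as $t\to\infty$, and let $m(r)=\sup_Km_K(r)$. The idea is that a window with few active levels forces an earlier window with the same property and a larger ratio. Put
$$\xi=\frac{\kappa\chi}{8}\min\{1,r-1\},\qquad r^+=\frac{r}{1-\xi/2}.$$
I will show that, with the constant $C$ of \eqref{eqn:thin},
\begin{equation}
\label{eqn:growth}
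m_{K_0}(r^+)\geq m(r)-C\rho^{2K_0}\qquad\text{for every }K_0 .
\end{equation}

Choose $\eta\in(0,1/2)$ with $(r-\eta)/(1-\xi)>r^+$. Given $K$, choose an integer $Q$ with $2K(r-1)/Q\leq\kappa\eta/2$, and let $K'$ be arbitrary. Let $Z_t=\{\cN(\lambda,[t,rt))<K\}$, and cut $[t,rt)$ into $Q$ equal half-open intervals.

Let $I=[x,y)$ be one of them. By Proposition \ref{prop:two}(i), the set $\{\cN(\lambda,I)=0\}$ is $(\lceil\chi x+C_0\rceil,\lfloor\chi y-C_0\rfloor)$-thin. By \eqref{eqn:thin}, outside a set of measure $C\rho^{2K'}$ its points have $\cN(\lambda,\chi I)\leq K'+O(1)$. Remove these $Q$ exceptional sets from $Z_t$ and call the result $Z_t'$.

Suppose that $\lambda,\lambda'\in Z'_t$ and $|\lambda-\lambda'|=\theta^{-s}$, with
$$\chi(1-\xi)t\leq s\leq\chi(r-\eta)t .$$
Put $u=\chi rt-s$. Then $\min\{s,u\}\geq\chi\eta t$, and $u/s$ is bounded above and below independently of $t$. The levels in $[s,\chi rt]\cup[s/\chi,rt]$ which are active for $\lambda$ or $\lambda'$ are covered by:
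\begin{enumerate}
\item the intervals $[s,\chi t]$ and $[s/\chi,t]$, if $s<\chi t$;
\item the intervals $\chi I$, for the at most $2K$ intervals $I$ containing a level active for $\lambda$ or $\lambda'$;
\item a number of points which is bounded independently of $t$.
\end{enumerate}
If $s<\chi t$, then $\min\{s,u\}\geq\frac12\chi t\min\{1,r-1\}$. So the first family has total length at most $2\xi t\leq\frac\kappa2\min\{s,u\}$. The second family obeys the same bound, by the choice of $Q$. For large $t$ this contradicts Proposition \ref{prop:two}(ii).

Thus $Z'_t$ is $(n,n')$-thin for $n=\lceil\chi(1-\xi)t\rceil$ and $n'=\lfloor\chi(r-\eta)t\rfloor$. Since $n'\geq r^+n$ for large $t$, \eqref{eqn:thin} gives
$$\sigma\{\cN(\lambda,[n,r^+n))<K_0\}\geq\sigma(Z_t)-CQ\rho^{2K'}-C\rho^{2K_0}.$$
Take the upper limit in $t$, let $K'\to\infty$, and then take the supremum over $K$. This proves \eqref{eqn:growth}.

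Letting $K_0\to\infty$ in \eqref{eqn:growth} shows that $m(r^+)\geq m(r)$. The sequence $r_0=r$, $r_{i+1}=r_i^+$ tends to infinity, and
$$m_{K_0}(r_i)\geq m(r)-C\rho^{2K_0}\qquad(i\geq1).$$
On the other hand, by Lemma \ref{lem:ratio} and $\sigma(\Z)=0$, one has $m_{K_0}(r_i)=0$ as soon as $r_i>(2R_*)^{K_0}$. Hence $m(r)\leq C\rho^{2K_0}$ for every $K_0$, and $m(r)=0$.
\end{proof}

\section{Large correlations}
\label{sec:few}

Proposition \ref{prop:EKone} says that the spectral measure spreads out at almost every scale, while a set of $R^\varepsilon$ times must branch at a positive proportion of scales. Comparing the two at a common scale is the mechanism of the fractal uncertainty principle of Dyatlov and Jin \cite{DJ}. A martingale version of it is enough here. For self-similar measures, estimates of the same type are due to Kaufman and Tsujii; see \cite{Ts}.

\begin{proof}[Proof of Theorem \ref{thm:few}]
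It can be assumed that $\|f\|_2\leq1/2$ and $\delta<1$. Approximate $f$ within $\delta/4$ by a level-$n_0$ function. Project that function onto the continuous spectral subspace, and then onto a large bounded spectral interval. The result is within $\delta/2$ of $f$. Its spectral measure $\sigma$ has mass at most one and is as in \S\ref{sec:EK}.

Let $\vartheta_n(H)$ be the supremum of $\sigma(Y)$ over $(n,n+H)$-thin sets $Y$. By \eqref{eqn:thin} and Proposition \ref{prop:EKone},
\begin{equation}
\label{eqn:spread}
\lim_{H\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\vartheta_n(H)=0 .
\end{equation}

Suppose that the theorem fails. Decrease $\varepsilon$ and translate the set of times. For arbitrarily large $N$ there are then a $1$-separated set $T\subset[0,2^N)$ with $|T|\geq2^{\varepsilon N}$, a function $g$ with $\|g\|_2\leq1$, and numbers $c_t$ of modulus one with $c_t\langle f\circ\varphi_t,g\rangle\geq\delta$ on $T$. By the Cauchy--Schwarz inequality, every convex combination $F$ of the functions $c_te(\lambda t)$, $t\in T$, has $\|F\|_{L^2(\sigma)}\geq\delta/2$. Put $a=\delta^2/8$. Since $|F|\leq1$, it follows that
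\begin{equation}
\label{eqn:large}
\sigma\{|F|^2\geq a\}\geq a .
\end{equation}

Pick $t\in T$ uniformly at random. Let $I_k(t)$ be the dyadic interval of length $2^k$ containing $t$, and let $\mathsf H$ denote entropy in base $2$. Fix an integer $b\geq12/\varepsilon$. Since $\mathsf H(I_0)\geq\varepsilon N$ and $\mathsf H(I_N)=0$,
$$\sum_{k=0}^{N-b}\mathsf H(I_k\mid I_{k+b})\geq b(\varepsilon N-2b).$$
Each term is at most $b$, so at least $(\varepsilon/2-o(1))N$ of them are at least $\varepsilon b/2$. For such a $k$, let $t,t'$ be conditionally independent samples given $I_{k+b}$, and let $p$ be the probability that $|t-t'|\geq2^k$. When $|t-t'|<2^k$, the point $t'$ leaves only three choices for $I_k(t)$. Hence
$$\varepsilon b/2\leq\mathsf H(I_k(t)\mid t')\leq1+\log_23+pb,$$
and so $p\geq\varepsilon/4$.

Let $F_k^t(\lambda)$ be the average of $c_se(\lambda s)$ over $s\in T\cap I_k(t)$. This is a reverse martingale in $L^2(\sigma)$, so $E_k=\mathbb{E}\|F_k^t\|^2\in[0,1]$ is nonincreasing. For a fixed integer $Q$, for $k\geq Q$, and for $t,t'$ as above,
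$$\mathbb{E}\|F^t_{k-Q}-F^{t'}_{k-Q}\|^2=2(E_{k-Q}-E_{k+b}).$$
The sum of the right side over $k$ is at most $2(Q+b)$. So for large $N$ there are at least $\varepsilon N/3$ values of $k$ for which some $t,t'\in T$ satisfy
$$2^k\leq|t-t'|\leq2^{k+b},\qquad\|F-\tilde F\|^2_{L^2(\sigma)}\leq N^{-1/2},$$
where $F=F^t_{k-Q}$ and $\tilde F=F^{t'}_{k-Q}$.

Fix such $k,t,t'$, and put $\tau=t-t'$ and $Z=F\overline{\tilde F}$. Then $Z(\lambda)=e(\lambda\tau)G(\lambda)$ with $|G'|\leq4\pi2^{k-Q}$. By \eqref{eqn:large}, for large $N$ the set
$$Y=\{\lambda:|F|^2\geq a,\ |F-\tilde F|\leq2^{-Q}\}$$
has $\sigma(Y)\geq a/2$. On $Y$ the function $Z$ is within $2^{-Q}$ of $|F|^2$. If $\lambda,\lambda'\in Y$ and $|\lambda-\lambda'|\leq2^{-k-b-2}$, it follows that
$$\big|e((\lambda'-\lambda)\tau)|F(\lambda)|^2-|F(\lambda')|^2\big|\leq C2^{-Q}.$$
Since $|(\lambda'-\lambda)\tau|\leq1/4$, taking imaginary parts gives $|\lambda-\lambda'|\leq Ca^{-1}2^{-k-Q}$.

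Let $n$ be the least integer with $\theta^{-n}\leq2^{-k-b-2}$. Given $H$, the last estimate shows that $Y$ is $(n,n+H)$-thin if $Q$ was chosen large enough. The map $k\mapsto n$ is boundedly many to one. So $\vartheta_n(H)\geq a/2$ for at least $cN$ values of $n\leq CN$, where $c$ and $C$ do not depend on $H$. This contradicts \eqref{eqn:spread}.
\end{proof}

\section{Offsets of supertiles}
\label{sec:offsets}

Fix a tiling $\T\in\Omega$ and a small $\kappa_1\in(0,1)$, to be chosen in \S\ref{sec:proofs}. For large $t>0$ put
$$N=\lfloor\log_\theta t\rfloor,\qquad k=\lceil(1-\kappa_1)N\rceil .$$
Let $[y_i,y_{i+1})$, $i\in\Z$, be the level-$k$ supertiles of $\T$, and let $a_i$ be their types. Define $j(i)$ by $y_{j(i)}\leq y_i+t<y_{j(i)+1}$. The $i$-th population vector and the $i$-th \textbf{offset} are
\begin{equation}
\label{eqn:offset}
v_i=[a_ia_{i+1}\cdots a_{j(i)-1}],\qquad\delta_i=y_i+t-y_{j(i)}=t-\ell M^kv_i .
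\end{equation}
They satisfy $0\leq\delta_i\leq C\theta^k$, $|v_i|\leq C\theta^{N-k}$ and $|v_{i+1}-v_i|\leq C$.

\begin{lemma}
\label{lem:holes}
Let $U,V$ be basic sets and $f=\mathbf 1_U-\mu(U)$. There are $\delta,C>0$ with the following property. If $t$ is large and $V\cap\varphi_{-t}U=\varnothing$, then $\Z$ can be split into at most $C$ classes, and for each class there is a $g$ with $\|g\|_2\leq1$ such that
$$\langle f\circ\varphi_{\delta_i},g\rangle\leq-\delta\qquad\text{for all $i$ in the class.}$$
\end{lemma}

\begin{proof}
For large $k$, membership in $U$ or $V$ depends only on the type and position of the level-$k$ supertile at the origin. Choose $q$, independent of $k$, so that any $q$ level-$k$ supertiles together are longer than any single one. Put two indices in the same class if they have the same letter $a_i$ and the same word $a_{j(i)}\cdots a_{j(i)+q}$.

Fix a letter $a$ and an integer $p$ such that $\zeta^p(a)$ contains all legal words of length $q+1$. Given a class, choose an occurrence of its letter and an occurrence of its word in $\zeta^p(a)$. Inside a level-$(k+p)$ supertile of type $a$, these give a level-$k$ supertile and a string of level-$k$ supertiles. Let $z$ and $z'$ be the positions at which they start. Let $E$ be the set of tilings in $V$ whose origin lies in the chosen level-$k$ supertile of a level-$(k+p)$ supertile of type $a$. A definite proportion of the positions in any level-$k$ supertile belong to $V$, so $\mu(E)\geq c$.

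Let $\T'\in E$ have its origin at position $z+x$ of the large supertile, and let $i$ be in the class. Then $\varphi_{y_i+x}\T\in V$, so $\varphi_{y_i+x+t}\T\notin U$. The point $y_i+x+t$ lies in the string $a_{j(i)}\cdots a_{j(i)+q}$, at distance $\delta_i+x$ from its left end. Hence $\varphi_{z'-z+\delta_i}\T'\notin U$. With $g=\mathbf 1_E\circ\varphi_{z-z'}$, this says that $\langle f\circ\varphi_{\delta_i},g\rangle=-\mu(U)\mu(E)$.
\end{proof}

The next lemma is the part of the sliding window argument of \cite{KSS} which survives on any alphabet.

\begin{lemma}
\label{lem:window}
Let $\psi\in\mathbb{C}^m$ be a row vector for which $R_n=|\psi M^n|$ is comparable to $n^s\varrho^n$, where $s\geq0$ and $1<\varrho<\theta$. For large $t$ the numbers $x_i=\psi M^kv_i$ satisfy $|x_i|\leq CR_N$, and they include an $R_k$-separated set with at least $cR_N/R_k$ elements.
\end{lemma}

\begin{proof}
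For an interval $I$, let $\Psi(I)$ be the sum of $\psi_a$ over the tiles of $\T$ with left endpoint in $I$, where $a$ is the label of the tile. By (D), $|\Psi(I)|\leq CR_n$ when $|I|=O(\theta^n)$. This bounds $x_i=\Psi([y_i,y_{j(i)}))$. It also shows that
\begin{equation}
\label{eqn:windowsum}
\Psi([x,x+t))=x_i+O(R_k)\qquad\text{for }x\in[y_i,y_{i+1}).
\end{equation}

Let $\Delta$ be the diameter of the set of values $\Psi([x,x+t))$, $x\in\R$. Since $\varrho<\theta$, the averages $q^{-1}\Psi([0,qt))$ of such values tend to $0$ as $q\to\infty$. So every value has modulus at most $\Delta$.

Some level-$(N+r)$ supertile has $|\Psi|\geq cR_{N+r}$. It is a union of at most $C\theta^r$ intervals of length $t$ and one shorter interval. Hence
$$cR_{N+r}\leq C\theta^r\Delta+CR_N .$$
A large fixed $r$ gives $\Delta\geq cR_N$. By \eqref{eqn:windowsum}, the set of the $x_i$ also has diameter at least $cR_N$. The claim follows because $|x_{i+1}-x_i|\leq CR_k$.
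\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proposition}
\label{prop:mixing}
Assume (E) or (P). Let $U,V$ be basic sets, and suppose that $f=\mathbf 1_U-\mu(U)$ has a continuous spectral measure. Then $V\cap\varphi_{-t}U\neq\varnothing$ for all large $t>0$.
\end{proposition}

\begin{proof}
Suppose that the intersection is empty for arbitrarily large $t$, and use the notation of \S\ref{sec:offsets}.

\emph{Case (E).} Let $\psi$ be the image of $h$ under $\theta\mapsto\beta$, so that $\psi M=\beta\psi$. By Lemma \ref{lem:window}, $\psi v_i$ takes at least $c|\beta|^{N-k}$ values. The same is then true of its conjugate $hv_i$.

Put $D=\theta^{N-k}$, and let $\nu$ be the degree of $\theta$. If $hv_i\neq hv_{i'}$, their difference is a nonzero algebraic integer whose conjugates are $O(D)$. Its modulus is therefore at least $cD^{1-\nu}$. By \eqref{eqn:PF} and \eqref{eqn:offset},
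$$|\delta_i-\delta_{i'}|\geq c\theta^kD^{1-\nu}-C\theta_*^kD\geq1,$$
provided that $\kappa_1$ is small and $t$ is large. So one class of Lemma \ref{lem:holes} supplies at least $c|\beta|^{\kappa_1N}$ offsets in $[0,C\theta^N]$ which are $1$-separated and satisfy $|\langle f\circ\varphi_{\delta_i},g\rangle|\geq\delta$. This contradicts Theorem \ref{thm:few}.

\emph{Case (P).} Let $\psi=\ell-c_\ell h$. By the Jordan decomposition, $R_n=|\psi M^n|$ is comparable to $n^s\varrho^n$ with $\varrho<\theta$. Since $\gamma$ is visible, $\varrho\geq|\gamma|>1$. With $x_i$ as in Lemma \ref{lem:window},
$$\delta_i=t-c_\ell\theta^khv_i-x_i .$$
Choose $\kappa_1$ so small that $R_N\leq\theta^k$ for large $t$. The numbers $hv_i$ then lie in an interval of bounded length. Their other conjugates are bounded by (D), because $\theta$ is Pisot and $v_i$ is the population vector of a legal word. So the algebraic integers $hv_i$ take boundedly many values.

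Apply Lemma \ref{lem:window}, and then restrict to one value of $hv_i$ and one class of Lemma \ref{lem:holes}. This gives an $R_k$-separated set $T$ of offsets with
$$\operatorname{diam}T\leq CR_N,\qquad|T|\geq cR_N/R_k,$$
such that $F(\lambda)=|T|^{-1}\sum_{x\in T}e(\lambda x)$ has $\|F\|_{L^2(\sigma_f)}\geq\delta$. Let $\sigma$ be the restriction of $\sigma_f$ to a large bounded interval which does not depend on $t$. Then $Y=\{|F|\geq\delta/2\}$ has $\sigma(Y)\geq\delta^2/2$.

Put $n=\lceil\log_\theta R_k\rceil$ and $n'=\lfloor\log_\theta R_N\rfloor$. For an interval $I$ of length at most $3/R_k$, the mean value inequality of Montgomery and Vaughan \cite{MV} gives
$$\int_I|F|^2\,d\lambda\leq\frac{|I|+1/R_k}{|T|}\leq\frac{C}{R_N}.$$
The function $|F|$ has Lipschitz constant $O(R_N)$, so $|F|\geq\delta/4$ within distance $c/R_N$ of $Y$. Hence, for every $J\in\cJ_n$, the set $Y\cap J$ is covered by a bounded number of intervals of length $\theta^{-n'}$. Thus $Y$ is a union of a bounded number of $(n,n')$-thin sets. By \eqref{eqn:thin} there is a $K$, independent of $t$, with
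$$\sigma\{\cN(\lambda,[n,n'))<K\}\geq\delta^2/4 .$$
Since $n'/n\to1/(1-\kappa_1)>1$, this contradicts Proposition \ref{prop:EKtwo}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:flows}]
A topologically mixing system has no nonconstan continuous eigenfunction. By Theorem \ref{thm:eigen}, it is then weakly mixing.

Suppose that (E) holds and the flow is weakly mixing. Proposition \ref{prop:mixing} applies to all pairs of basic sets, and negative times are handled by exchanging $U$ and $V$. So the flow is topologically mixing.

Now suppose that the subshift is weakly mixing, and take $\ell=(1,\dots,1)$. If $M$ has no eigenvalue of modulus one, then (E) or (P) holds. So under the hypotheses of either theorem Proposition \ref{prop:mixing} is available. Any two nonempty open subsets of the subshift contain sets $U_0,V_0$ such that $U=U_0\times[0,1)$ and $V=V_0\times[0,1)$ are basic subsets of the suspension $\Omega$. The correlation function of $f=\mathbf 1_U-\mu(U)$ is the piecewise linear interpolation of that of $f_0=\mathbf 1_{U_0}-\mu(U)$. Thus $\sigma_f$ is the periodic extension of the spectral measure of $f_0$, multiplied by $(\sin\pi\lambda/\pi\lambda)^2$, and it has no atoms. Proposition \ref{prop:mixing}, applied at integer times, shows that the subshift is topologically mixing.
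\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The self-similar flow is weakly mixing when $\theta$ is not a Pisot number \cite{So}, so the first claim follows from Theorem \ref{thm:flows}. For the second claim, either (E) holds and Theorem \ref{thm:flows} applies, or all eigenvalues other than $\theta$ lie inside the unit circle. In the latter case $c_\ell^{-1}\tau_j(w)=\theta^jh[w]+o(1)$ tends to $0$ modulo $1$ for every return word. The flow then has a nonconstant continuous eigenfunction, so it has neither property.
\end{proof}

\end{document}
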